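\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\qedbox}{\hfill$\square$\medskip}
\newcommand{\wh}{\widehat}
\newcommand{\Law}{\mathrm{Law}}

\begin{document}

\title{\textbf{SHARP RATES IN THE CENTRAL LIMIT THEOREM FOR THE ANGULAR BISPECTRUM}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing central limit theorems for the bispectrum ordinates of a Gaussian spherical field require the smallest multipole $l_1$ of each triple to diverge, and give at best the rate $1/l_1$. We prove that, when the power spectrum is estimated from the data, joint asymptotic normality holds if and only if the largest multipole $l_3$ of each triple diverges, with optimal total variation rate $1/l_3$. We establish multivariate Edgeworth expansions of every order. The leading correction is given by Wigner's $6j$ symbols, and the remainder has the sharp order $1/(l_1l_3)$. For a known spectrum, we bound all cumulants and show that the tails are Gaussian in the optimal zone $o(l_1^{1/4})$.

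\begin{itemize}
\item \textbf{AMS Classification:} Primary 60G60; Secondary 60F05, 60F10, 62E20, 62M15
\item \textbf{Key words and Phrases:} Spherical Random Fields, Angular Bispectrum, Self-normalization, Wigner Symbols, Central Limit Theorem, Edgeworth Expansions.
\end{itemize}
\end{abstract}

\sect{1. INTRODUCTION}

Consider a real, centred Gaussian field $T$ on the unit sphere $S^2$, continuous in mean square and with a rotation invariant law. Once its average over the sphere is removed, $T$ expands into spherical harmonics as
\[
T=\sum_{l\ge1}\sum_{m=-l}^{l}a_{lm}Y_{lm}.
\]
The coefficients with $m\ge0$ are independent, $a_{l,-m}=(-1)^ma_{lm}^*$, and $E|a_{lm}|^2=C_l$. We take the angular power spectrum $C_l$ to be strictly positive, and we put $N_l:=2l+1$ and $\wh C_l:=N_l^{-1}\sum_m|a_{lm}|^2$.

Such fields are the null model for the Cosmic Microwave Background, and the usual tests of this model are built on the bispectrum (Komatsu and Spergel (2001), Komatsu et al.\ (2002)). Call a triple $\tau=(l_1,l_2,l_3)$ \emph{admissible} if $1\le l_1\le l_2\le l_3\le l_1+l_2$ and $l_1+l_2+l_3$ is even; all triples below are admissible. In terms of Wigner's $3j$ symbols (Varshalovich, Moskalev and Khersonskii (1988), hereafter VMK), set
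\[
\wh B_\tau:=\sum_{m_1,m_2,m_3}\begin{pmatrix}l_1&l_2&l_3\\ m_1&m_2&m_3\end{pmatrix}a_{l_1m_1}a_{l_2m_2}a_{l_3m_3},
\]
\[
I_\tau:=\frac{(-1)^{(l_1+l_2+l_3)/2}\wh B_\tau}{\sqrt{C_{l_1}C_{l_2}C_{l_3}}},\qquad
\wh I_\tau:=\frac{(-1)^{(l_1+l_2+l_3)/2}\wh B_\tau}{\sqrt{\wh C_{l_1}\wh C_{l_2}\wh C_{l_3}}}.
\]
Only $\wh I_\tau$, the \emph{feasible} bispectrum, can be computed from data. Let $e_l(\tau)$ be the number of entries of $\tau$ equal to $l$, and let $g(l;p):=\prod_{j=0}^{p-1}N_l/(N_l+2j)$. The variances of $I_\tau$ and $\wh I_\tau$ are
\[
\Delta_\tau:=\prod_le_l(\tau)!\in\{1,2,6\},\qquad \wh\Delta_\tau:=\Delta_\tau\prod_lg(l;e_l(\tau))=\Delta_\tau(1+O(l_3^{-1})),
\]
and we standardize by $F_\tau:=I_\tau/\Delta_\tau^{1/2}$ and $\wh F_\tau:=\wh I_\tau/\wh\Delta_\tau^{1/2}$. Given distinct triples $\tau_i=(l_{i1},l_{i2},l_{i3})$, $i=1,\dots,k$, we write $F$ and $\wh F$ for the vectors with components $F_i:=F_{\tau_i}$ and $\wh F_i:=\wh F_{\tau_i}$, and
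\[
\ell:=\min_il_{i1},\qquad L:=\min_il_{i3}.
\]
Throughout, $Z$ is a standard Gaussian vector of the appropriate dimension, with density $\phi$.

Marinucci (2006) computed low order moments of both statistics. He also proved functional limit theorems for partial sums of feasible ordinates, in some of which one multipole is held fixed. The central limit theorem for individual ordinates is the main result of Marinucci (2008), hereafter M08: the mixed even moments of $F$ and $\wh F$ are within $O(1/\ell)$ of the Gaussian ones, and both vectors converge to $Z$ as $\ell\to\infty$. Later progress rests on the fact that $F_\tau$ belongs to the third Wiener chaos. Marinucci and Peccati (2011, Chapter 9) bounded the total variation distance $d_{TV}(F_\tau,Z)$ by $O(l_1^{-1/2})$, and the optimal fourth moment theorem of Nourdin and Peccati (2015) yields the exact order $1/l_1$. The theorem of Mansanarez, Poly and Swan (2025), extended by Mansanarez (2026), gives Edgeworth expansions for a single $F_\tau$. Schulte and Th\"ale (2016) obtained moderate deviations for $F_\tau$ at scales $o(l_1^{5/48})$. None of these works gives a rate faster than $1/l_1$ in the Gaussian approximation of an ordinate. Nor do they give its limit law when $l_1$ stays bounded, although ``squeezed'' triples with $l_1\ll l_3$ carry most of the signal in the local model of non-Gaussianity.

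We show that the feasible bispectrum is governed by the largest multipole. It converges to $Z$ if and only if $L\to\infty$, and
\[
d_{TV}(\wh F,Z)\le K_k/L \tag{1.1}
\]
whatever the size of $\ell$. For a single triple we obtain, with an absolute constant in the remainder,
\[
d_{TV}(\wh F_\tau,Z)=c_*\Delta_\tau|W_\tau|+O\Big(\frac1{l_1l_3}\Big),\qquad
W_\tau:=\begin{Bmatrix}l_1&l_2&l_3\\ l_1&l_2&l_3\end{Bmatrix}. \tag{1.2}
\]
Here $W_\tau$ is a $6j$ symbol and $c_*:=E|Z^4-6Z^2+3|/8\approx0.35$. The bound (1.1) and the remainder in (1.2) are both attained. When a fixed triangle is dilated by a factor $t$, the distance is $O(t^{-3/2})$ if the triangle is acute and $O(t^{-2})$ if it is obtuse, against the exact order $t^{-1}$ for a known spectrum. We also settle a question left open in Remark 3.3 of M08 on the size of connected diagrams, and deduce the optimal zone of Gaussian tails for $F_\tau$.

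Section 2 bounds the diagrams which occur in moment computations. Section 3 contains the moment expansion, the cumulant bound and the central limit theorem. Section 4 is devoted to Edgeworth expansions, exact rates and tails.

\sect{2. DIAGRAMS AND GRAPHS}

Let $V_l$ be the space of real spherical harmonics of degree $l$, with the inner product of $L^2(S^2)$. The vectors $u_l:=C_l^{-1/2}\sum_ma_{lm}Y_{lm}$ are independent and standard Gaussian in $V_l$. The vector $\wh u_l:=\sqrt{N_l}\,u_l/|u_l|$ is uniform on the sphere of radius $\sqrt{N_l}$ and independent of $|u_l|$. Since $|u_l|^2$ is a chi-square variable, every homogeneous polynomial $P$ of degree $2p$ satisfies
\[
EP(\wh u_l)=g(l;p)\,EP(u_l), \tag{2.1}
\]
while both means vanish in odd degree.

Let $A_\tau$ be the positive multiple of the trilinear form $\int_{S^2}f_1f_2f_3$ on $V_{l_1}\times V_{l_2}\times V_{l_3}$ which has Hilbert--Schmidt norm one. By Gaunt's formula, its entries in the basis $Y_{lm}$ are the $3j$ symbols multiplied by $(-1)^{(l_1+l_2+l_3)/2}$. Hence
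\[
I_\tau=A_\tau(u_{l_1},u_{l_2},u_{l_3}),\qquad \wh I_\tau=A_\tau(\wh u_{l_1},\wh u_{l_2},\wh u_{l_3}).
\]
We picture $A_\tau$ as a \emph{node} with three \emph{legs}, labelled $l_1,l_2,l_3$. An \emph{edge} joins two legs with the same label and stands for the contraction of the corresponding indexes. The tensor $A_\tau$ is rotation invariant and symmetric in legs with equal labels. The spaces $V_l$ are absolutely irreducible and pairwise inequivalent, so Schur's lemma gives two rules.

\medskip
(P1) A contraction of nodes which leaves exactly one leg free is zero, since it is an invariant vector of some $V_l$ with $l\ge1$.

(P2) Two nodes joined by two edges, with free legs labelled $l$ and $l'$, give the map $0$ if $l\ne l'$. If $l=l'$, they carry the same triple and give the map $N_l^{-1}\mathrm{Id}$, the constant being fixed by the trace.
\medskip

We use the following terminology for nodes carrying triples among $\tau_1,\dots,\tau_k$.

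a) A \emph{diagram} $\gamma$ is a partition of all the legs into edges, and its \emph{value} $D(\gamma)$ is the resulting number. The number of nodes is necessarily even. By the Gaussian diagram formula, the mean of a product of variables $I_\tau$ is the sum of $D(\gamma)$ over all diagrams on the corresponding nodes, and their joint cumulant is the sum over connected diagrams.

b) A \emph{pair} consists of two nodes joined by three edges, and has value one. A diagram is \emph{paired} if all its components are pairs. Two nodes carrying $\tau$ can be made into a pair in $\Delta_\tau$ ways, and all other diagrams on two nodes vanish by (P1). With (2.1), this gives $EF_iF_j=E\wh F_i\wh F_j=\delta_{ij}$.

c) A multipole $l$, or a leg or edge with label $l$, is \emph{heavy} if $l\ge L/2$ and \emph{light} otherwise. Since $l_{i2}\ge l_{i3}/2$, each node has at most one light leg. The \emph{heavy components} of a diagram are the components left after deleting its light edges.

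d) A connected diagram is \emph{reduced} if each of its heavy components has at least three nodes.

\stm{Lemma 2.1} \emph{Let $\gamma$ be a connected diagram with $n\ge4$ nodes. Then}

a) $|D(\gamma)|\le(2\ell+1)^{-(n/2-1)}$;

b) \emph{if $\gamma$ is reduced, $|D(\gamma)|\le L^{-1}\ell^{-(n/2-2)}$.}

\stm{Proof} A bridge, that is, an edge whose removal disconnects $\gamma$, forces $D(\gamma)=0$ by (P1). So assume there is no bridge. Then no edge joins a node to itself, as the third edge of that node would be a bridge. There is also no cut node: its three edges would be shared among at least two components, one of which would receive exactly one edge.

We use the theorem of Lempel, Even and Cederbaum (1967). Given any edge $st$ of a connected graph without cut nodes, the nodes can be numbered $v_1=s,v_2,\dots,v_n=t$ so that each of $v_2,\dots,v_{n-1}$ has both an earlier and a later neighbour. Direct all edges from earlier to later nodes. For $1<j<n$, either two edges enter $v_j$ or two edges leave it. Call the remaining one the \emph{lone} edge of $v_j$, and let $l(j)$ be its label. Read the tensor at $v_j$ as a linear map $U_j$ from the entering to the leaving legs. By (P2), its operator norm is $N_{l(j)}^{-1/2}$.

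Let $\Psi_j$ be the contraction of $v_1,\dots,v_j$ along the edges between them. Up to the order of the factors, $\Psi_j=(U_j\otimes\mathrm{Id})\Psi_{j-1}$, and $D(\gamma)$ is the inner product of $\Psi_{n-1}$ with the tensor at $v_n$. The tensors at $v_1$ and $v_n$ have norm one, whence
\[
|D(\gamma)|\le\prod_{j=2}^{n-1}\|U_j\|_{op}=\prod_{j=2}^{n-1}N_{l(j)}^{-1/2}. \tag{2.2}
\]
This proves a). It also proves b) if all edges are heavy, because heavy labels have $N_l>L\ge\ell$.

Otherwise choose $st$ to be a light edge. The other two edges of $s$ are then heavy. Every edge entering $v_2$ comes from $s$, and is heavy because $v_2\ne t$. If there is one such edge, it is the lone edge of $v_2$. If there are two, the lone edge is the third edge of $v_2$. This edge is heavy, for otherwise $\{s,v_2\}$ would be a heavy component. Thus $l(2)$ is heavy, and by symmetry so is $l(n-1)$. As $n-1\neq2$, b) follows from (2.2). \qedbox

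\stm{Remark 2.1} The general bound in M08 has exponent $n/4$; the exponent $n/2-1$ is obtained there for $n\le8$, and the case of larger $n$ is left open. Part a) cannot be improved: by (P2), equality holds for a ring of $n/2$ double edges linked by single edges with label $\ell$. The use of such numberings to bound tensor networks by operator norms is not new; see Mingo and Speicher (2012), Fan et al.\ (2026, Lemma 5.4) and Cruz, Cirac and Wild (2026). A related orientation argument for spin networks is in Abdesselam (2012). What is specific here is that (P1) removes all graphs with bridges, and that a suitable choice of the first edge gives b).

\medskip
A connected diagram on four nodes without bridges has one of two shapes.

A \emph{necklace} consists of two double edges linked by two single edges. By (P2), its value is $1/N_l$ if both single edges have label $l$, and zero if their labels differ. Each nonzero necklace arises exactly once by taking two pairs, cutting an edge with label $l$ in each, and reconnecting the four ends across the pairs in one of the two possible ways. It is reduced if and only if $l$ is heavy.

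A \emph{tetrahedron} has the complete graph on four nodes, and is always reduced. Its value is the $6j$ symbol of its six labels. Indeed, the signs attached to the four nodes multiply to $-1$ raised to the sum of the labels, and we recover the standard expression of the $6j$ symbol through four $3j$ symbols (VMK, Chapter 9).

If all four nodes carry $\tau$, opposite edges of a tetrahedron have equal labels and its value is $W_\tau$. The number of tetrahedra is $3!$, $3\cdot2^4$ or $6^4$ according as $\Delta_\tau=1,2$ or $6$; in each case it equals $6\Delta_\tau^3$. Numbering the nodes so that $v_1v_2$ and $v_3v_4$ have label $l_3$, we get $|W_\tau|\le1/N_{l_3}$ from (2.2). Summing over both shapes recovers the fourth cumulant found in M08:
\[
\kappa_4(F_\tau)=6\sum_l\frac{e_l(\tau)^2}{N_l}+6\Delta_\tau W_\tau\ \ge\ \frac6{N_{l_1}}. \tag{2.3}
\]
The inequality holds because $\sum_le_l(\tau)^2\ge1+\Delta_\tau$.

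\sect{3. A CENTRAL LIMIT THEOREM AT THE LARGEST MULTIPOLE}

We use multi-index notation for $\alpha,\beta\in\mathbb N^k$. For $|\alpha|=4$, take four nodes, $\alpha_i$ of which carry $\tau_i$. Let $w_\alpha$ be the sum of the values of all tetrahedra on these nodes, divided by $\prod_i\Delta_{\tau_i}^{\alpha_i/2}$. Thus $w_\alpha$ is an explicit combination of $6j$ symbols, and $w_\alpha=O(1/L)$ by Lemma 2.1 b). For $k=1$ we have $w_4=6\Delta_\tau W_\tau$. Let $\kappa_\alpha$ denote the joint cumulant of $F$ of order $\alpha$; by Lemma 2.1 a), it is $O(1/\ell)$.

\stm{Theorem 3.1} \emph{For every $\beta$ there is a constant $K$, depending only on $|\beta|$, such that}
\[
\Big|E\wh F^\beta-EZ^\beta-\sum_{|\alpha|=4,\ \alpha\le\beta}\binom\beta\alpha w_\alpha EZ^{\beta-\alpha}\Big|\le\frac K{\ell L}. \tag{3.1}
\]
\emph{In particular, $E\wh F^\beta=EZ^\beta+O(1/L)$. The same inequality holds for $F$, with $\kappa_\alpha$ in place of $w_\alpha$ and $K/\ell^2$ on the right.}

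\stm{Remark 3.1} Theorem 3.2 of M08 has the error $O(1/\ell)$, which need not tend to zero when $L\to\infty$. For one triple of distinct multipoles and $\beta=4$, the cancellation behind (3.1) can be read off formulae (18) and (21) of Marinucci (2006).

\stm{Proof} The statement on $F$ follows from the diagram formula and Lemma 2.1 a). Indeed, only paired diagrams, and diagrams made of pairs and one component with four nodes, can exceed $O(\ell^{-2})$.

For $\wh F$ the argument has two parts. First, the identity $|\wh u_l|^2=N_l$ eliminates exactly all components that are neither pairs nor reduced. Second, the reduced necklaces cancel against the factors (2.1) of the heavy multipoles. We state the first part in a form that will be needed again in Section 4.

\stm{Lemma 3.1} \emph{Given some nodes, let $\gamma_0$ be a set of heavy edges between their legs, possibly empty. Contract along $\gamma_0$, insert $\wh u_l$ into every remaining leg with label $l$, and call the result $X$. Let $2p_l$ be the number of these remaining legs. If some $2p_l$ is odd, $EX=0$. Otherwise}
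\[
EX=\Theta\sum_\gamma\theta(\gamma)D(\gamma),\qquad\Theta:=\prod_{l\ \mathrm{heavy}}g(l;p_l),\quad\theta(\gamma):=\prod_{l\ \mathrm{light}}g(l;p_l'(\gamma)).
\]
\emph{The sum runs over the diagrams $\gamma\supset\gamma_0$ in which every component is a pair or is reduced, and $p'_l(\gamma)$ counts the edges with label $l$ in the reduced components.}

\stm{Proof} The first claim follows by symmetry. For the second, average first over the heavy vectors. By (2.1) and the diagram formula, we obtain $\Theta$ times a sum over all ways of completing $\gamma_0$ to a pairing of the heavy legs. Each term is a product over heavy components, with the vectors $\wh u_l$ still inserted in the light legs.

A component in which a node is joined to itself vanishes by (P1); this covers all components with one node. In any other component with two nodes, these are joined by two or three edges. With three edges it is a pair. With two edges, (P2) shows that it vanishes unless the light legs have the same label $l$, in which case it equals $|\wh u_l|^2/N_l=1$. We then identify it with the pair obtained by joining the light legs.

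Hence only heavy components with at least three nodes depend on the light vectors. Averaging their product by (2.1) and the diagram formula pairs their light legs in all possible ways and produces the factor $\theta(\gamma)$. Each diagram in the statement is obtained exactly once. \qedbox

We return to (3.1), and take $n=|\beta|$ nodes, $\beta_i$ of which carry $\tau_i$. If some label occurs on an odd number of legs, there are no diagrams and all terms in (3.1) vanish. Otherwise we apply Lemma 3.1 with $\gamma_0$ empty. There are at most $(3n-1)!!$ diagrams, and $\Theta$ and $\theta(\gamma)$ lie in $(0,1]$.

By Lemma 2.1 b), a diagram is $O(1/(\ell L))$ if it has two reduced components, or one with at least six nodes. A diagram with a single reduced component on four nodes is $O(1/L)$, so replacing $\theta(\gamma)=1+O(1/\ell)$ by one costs $O(1/(\ell L))$. Therefore
\[
E\prod_i\wh I_{\tau_i}^{\beta_i}=\Theta\,(D_P+D_N+D_T)+O\Big(\frac1{\ell L}\Big). \tag{3.2}
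\]
Here $D_P$ is the number of paired diagrams, $D_N$ is the total value of the diagrams made of pairs and one reduced necklace, and $D_T$ is the total value of those made of pairs and one tetrahedron. Writing $\Delta^{\beta/2}:=\prod_i\Delta_{\tau_i}^{\beta_i/2}$, and similarly for $\wh\Delta$, we have
\[
D_P=\Delta^{\beta/2}EZ^\beta,\qquad D_T=\Delta^{\beta/2}\sum_{|\alpha|=4,\ \alpha\le\beta}\binom\beta\alpha w_\alpha EZ^{\beta-\alpha}=O(1/L).
\]
If some $\beta_i$ is odd, then $D_P=D_N=0$. In this case (3.1) follows because $\Theta$ and $\wh\Delta^{\beta/2}/\Delta^{\beta/2}$ are both $1+O(1/L)$.

If all $\beta_i$ are even, list the triples of the pairs in a paired diagram as $\sigma_1,\dots,\sigma_{n/2}$; the list contains each $\tau_i$ exactly $\beta_i/2$ times. By the description of necklaces in Section 2,
\[
D_N=sD_P,\qquad s:=2\sum_{a<b}\ \sum_{l\ \mathrm{heavy}}\frac{e_l(\sigma_a)e_l(\sigma_b)}{N_l}=O(1/L).
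\]
On the other hand, $p_l=\sum_ae_l(\sigma_a)$ and $g(l;p)=1-p(p-1)/N_l+O(N_l^{-2})$. Consequently
\[
\Theta=\big(1-s+O(L^{-2})\big)\prod_a\prod_{l\ \mathrm{heavy}}g(l;e_l(\sigma_a))=\big(1-s+O(L^{-2})\big)\frac{\wh\Delta^{\beta/2}}{\Delta^{\beta/2}},
\]
where we used that $e_l(\sigma_a)\le1$, and hence $g(l;e_l(\sigma_a))=1$, for light $l$. Substitute into (3.2) and divide by $\wh\Delta^{\beta/2}$. Since $(1-s)(1+s)=1+O(L^{-2})$, we obtain (3.1). \qedbox

For a known spectrum we can control all cumulants at once, uniformly in the number of triples.

\stm{Theorem 3.2} \emph{Let $k$ be arbitrary, let $S:=\sum_{i=1}^kc_iF_i$ with $\sum_ic_i^2=1$, and put}
\[
\rho:=\max_l\frac1{N_l}\sum_ic_i^2e_l(\tau_i)\le\frac3{2\ell+1}.
\]
\emph{The odd cumulants of $S$ vanish, and $|\kappa_n(S)|\le(n!)^{3/2}(7\rho)^{(n-2)/2}$ for all even $n\ge4$.}

\stm{Proof} The law of $S$ is symmetric, which settles odd $n$. Write $S=A(u,u,u)$, where $u=(u_l)$ and $A$ is a symmetric invariant tensor on $\bigoplus_lV_l$. On each of the $6/\Delta_{\tau_i}$ orderings of $\tau_i$, the block of $A$ is $c_i\Delta_{\tau_i}^{1/2}A_{\tau_i}/6$. These blocks have total squared norm $c_i^2/6$, and a fraction $e_l(\tau_i)/3$ of them have $l$ in the first place. Hence $\|A\|^2=1/6$. By Schur's lemma, the contraction of $A$ with itself along two legs acts on $V_l$ as the scalar $(18N_l)^{-1}\sum_ic_i^2e_l(\tau_i)$. So $A$ has norm $(\rho/18)^{1/2}$ as a map between one leg and the other two.

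The cumulant $\kappa_n(S)$ is a sum over at most $(3n-1)!!$ connected diagrams with $A$ at every node. Rule (P1) holds for $A$, so the proof of (2.2) bounds each diagram by $\frac16(\rho/18)^{(n-2)/2}$. Since $(3n-1)!!\le\sqrt{(3n)!}\le27^{n/2}(n!)^{3/2}$, we get
\[
|\kappa_n(S)|\le\tfrac92\,(n!)^{3/2}(3\rho/2)^{(n-2)/2}\le(n!)^{3/2}(7\rho)^{(n-2)/2}.
\]
\qedbox

\stm{Theorem 3.3} \emph{(Multivariate Central Limit Theorem) Fix $k$ and let the distinct triples $\tau_1,\dots,\tau_k$ vary along a sequence. Then}
\[
\wh F\to_dZ\iff L\to\infty,\qquad\qquad F\to_dZ\iff\ell\to\infty.
\]

\stm{Proof} Sufficiency follows from Theorem 3.1 by the method of moments. If $L\not\to\infty$, then along a subsequence one of the triples is constant. The corresponding component of $\wh F$ is a fixed bounded variable, and hence is not Gaussian. If $\ell\not\to\infty$, then by (2.3) some component of $F$ has fourth cumulant bounded away from zero along a subsequence. All moments of $F$ are bounded, so convergence to $Z$ is impossible. \qedbox

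\stm{Remark 3.2} If $l_1$ is fixed and $l_3\to\infty$, then $F_\tau=(\wh C_{l_1}/C_{l_1})^{1/2}\wh F_\tau+o_P(1)$, and the two factors are independent. Thus $F_\tau$ converges to the scale mixture $(\chi^2_{N_{l_1}}/N_{l_1})^{1/2}Z$. The Gaussian limit for squeezed triples is a consequence of estimating the spectrum.

\sect{4. HIGHER ORDER RESULTS}

Let $H_\beta(x):=\prod_iH_{\beta_i}(x_i)$ be the Hermite polynomials on $\mathbb R^k$, so that $E\partial^\alpha H_\beta(Z)=\beta!\,\delta_{\alpha\beta}$. For a random vector $X$, put
\[
q_M[X]:=\phi\sum_{|\beta|<M}\frac{EH_\beta(X)}{\beta!}H_\beta.
\]
We identify densities with signed measures and write $\|\cdot\|_{TV}$ for the total variation norm; $d_{TV}$ is half the norm of the difference of two laws. Constants denoted by $K$ and $c$ may change from line to line, but never depend on the triples unless we say so.

\stm{Theorem 4.1} \emph{For all $k,r\ge1$ there exist $M>4$ and $K$, depending only on $k$ and $r$, such that}
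\[
\|\Law(\wh F)-q_M[\wh F]\|_{TV}\le KL^{-r},\qquad\|\Law(F)-q_M[F]\|_{TV}\le K\ell^{-r}. \tag{4.1}
\]
\emph{Moreover, with $K$ depending only on $k$,}
\begin{align*}
\Big\|\Law(\wh F)-\phi\Big(1+\sum_{|\alpha|=4}\frac{w_\alpha}{\alpha!}H_\alpha\Big)\Big\|_{TV}&\le\frac K{\ell L},\tag{4.2}\\
\Big\|\Law(F)-\phi\Big(1+\sum_{|\alpha|=4}\frac{\kappa_\alpha}{\alpha!}H_\alpha\Big)\Big\|_{TV}&\le\frac K{\ell^2}.\tag{4.3}
\end{align*}

\stm{Remark 4.1} For $k=1$, (4.3) is the expansion proposed on formal grounds in Remark 4.1 of M08, with the cumulant of the standardized statistic as coefficient. That case can also be deduced from Mansanarez, Poly and Swan (2025), who treat scalar variables in Wiener and Markov chaoses. Lemma 4.2 below adapts their idea of inverting shifted Ornstein--Uhlenbeck operators on functions of high Hermite rank. We need it for vectors, and for a generator which leaves the light multipoles fixed, so we give the whole argument.

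\stm{Proof} We treat $\wh F$ first. The plan is to regard its components as eigenfunctions of a Laplacian in the heavy variables, to prove the expansion for smooth test functions, and then to remove the smoothness by integration by parts. Put $\varepsilon:=L^{-1/2}$.

The at most $3k$ vectors $\wh u_l$ entering $\wh F$ are uniform on a product of spheres. Let $\nabla$ and $\mathcal L$ be the gradient and the Laplace--Beltrami operator acting on the heavy factors only, so that $E[G\,\mathcal LG']=-E\langle\nabla G,\nabla G'\rangle$. Let $\mathcal P_d$ be the space of polynomials of degree at most $d$ on the whole product.

Every element of $\mathcal P_d$ is an orthogonal sum of components, whose number is bounded in terms of $k$ and $d$. Each component $G$ is harmonic and homogeneous of some degree $j_l$ in each $\wh u_l$, with $\sum_lj_l\le d$. It satisfies
\[
\mathcal LG=-\mu G,\qquad\mu=\sum_{l\ \mathrm{heavy}}\frac{j_l(j_l+N_l-2)}{N_l}\in[0,d^2].
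\]
Also $G(u)=G(\wh u)\prod_l(|u_l|/\sqrt{N_l})^{j_l}$ is a product of two independent factors. Gaussian hypercontractivity, $\|G(u)\|_p\le(p-1)^{d/2}\|G(u)\|_2$ for $p\ge2$ (Janson (1997), Theorem 5.10), therefore passes to $G(\wh u)$. We sum over components and use $2\langle\nabla G,\nabla G'\rangle=\mathcal L(GG')-G\mathcal LG'-G'\mathcal LG$. For all $G,G'\in\mathcal P_d$, this gives $\langle\nabla G,\nabla G'\rangle\in\mathcal P_{2d}$ and
\[
\|G\|_p\le K\|G\|_2,\qquad\|GG'\|_2+\|\langle\nabla G,\nabla G'\rangle\|_2\le K\|G\|_2\|G'\|_2, \tag{4.4}
\]
with $K$ depending only on $k,d,p$.

By (P1), $\wh F_i$ is harmonic in each variable. Hence $\mathcal L\wh F_i=-\lambda_i\wh F_i$, where $1\le\lambda_i\le4$ and $\lambda_i=d_i+O(1/L)$, with $d_i\in\{2,3\}$ the number of heavy legs of $\tau_i$. Define
\[
\Sigma_{ij}:=\langle\nabla\wh F_i,\nabla\wh F_j\rangle,\qquad Y_{ij}:=\Sigma_{ij}-\lambda_i\delta_{ij}\in\mathcal P_6 .
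\]

\stm{Lemma 4.1} \emph{We have $\|Y_{ij}\|_2\le K\varepsilon$.}

\stm{Proof} Let $Q_{ij}$ be the inner product of the Euclidean gradients, in the heavy variables, of the cubic forms defining $\wh F_i$ and $\wh F_j$. By Euler's identity,
\[
\Sigma_{ij}=Q_{ij}-\wh F_i\wh F_j\sum_{l\ \mathrm{heavy}}\frac{e_l(\tau_i)e_l(\tau_j)}{N_l},
\]
so that $\|\Sigma_{ij}-Q_{ij}\|_2=O(1/L)$. Up to the factor $(\wh\Delta_{\tau_i}\wh\Delta_{\tau_j})^{-1/2}$, $Q_{ij}$ is the sum over all ways of drawing one heavy edge between a node $\tau_i$ and a node $\tau_j$, with the vectors $\wh u_l$ in the other legs.

We can thus compute $EQ_{ij}^2$ by Lemma 3.1, with four nodes and with $\gamma_0$ joining node 1 to node 2 and node 3 to node 4. Reduced diagrams contribute $O(1/L)$. The only other diagrams consist of the pairs $\{1,2\}$ and $\{3,4\}$, and they require $i=j$. Counted together with the choice of $\gamma_0$, they number $(d_i\Delta_{\tau_i})^2$. Since $\Theta=1+O(1/L)$, we get $E\Sigma_{ij}^2=d_i^2\delta_{ij}+O(1/L)$. Finally $E\Sigma_{ij}=\lambda_iE\wh F_i\wh F_j=\lambda_i\delta_{ij}$, whence $EY_{ij}^2=O(1/L)$. \qedbox

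From now on fix $m:=4r$ and $M:=36m^2$. Write $|f|_n:=\max_{|\beta|=n}\|\partial^\beta f\|_\infty$ and $q:=q_M[\wh F]$.

\stm{Lemma 4.2} \emph{For every smooth $f$ with compact support,}
\[
\Big|Ef(\wh F)-\int fq\Big|\le K\varepsilon^m|f|_M .
\]

\stm{Proof} Let $\mathcal C_n$ be the class of $f\in C^n(\mathbb R^k)$ with $|f|_n<\infty$ and $E\partial^\beta f(Z)=0$ for all $|\beta|<n$. For such $f$ and $\beta$ we have $\partial^\beta f(x)=E[\partial^\beta f(x)-\partial^\beta f(Z)]$. The mean value theorem and downward induction on $|\beta|$ then give
\[
|\partial^\beta f(x)|\le K|f|_n(1+|x|)^{n-|\beta|}. \tag{4.5}
\]
Let $P_t$ be the Ornstein--Uhlenbeck semigroup with generator $\mathcal L_0:=\sum_i\lambda_i(\partial_i^2-x_i\partial_i)$. It preserves the law of $Z$ and satisfies $\partial^\beta P_tf=e^{-t\lambda\cdot\beta}P_t\partial^\beta f$. Hence it maps $\mathcal C_n$ into itself, with $|P_tf|_n\le e^{-nt}|f|_n$. For $n\ge2$, $0\le\mu\le n-1$ and $f\in\mathcal C_n$, the function $h:=\int_0^\infty e^{\mu t}P_tf\,dt$ therefore satisfies
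\[
h\in\mathcal C_n,\qquad|h|_n\le|f|_n,\qquad(\mathcal L_0+\mu)h=-f.
\]
By the chain rule, $\mathcal L[h(\wh F)]=(\mathcal L_0h)(\wh F)+\sum_{i,j}Y_{ij}\partial_i\partial_jh(\wh F)$. If $\mathcal LG=-\mu G$, then $E\big[G\,(\mathcal L+\mu)[h(\wh F)]\big]=0$, that is,
\[
E[Gf(\wh F)]=\sum_{i,j}E[GY_{ij}\,\partial_i\partial_jh(\wh F)]. \tag{4.6}
\]
Here $\partial_i\partial_jh\in\mathcal C_{n-2}$ and $|\partial_i\partial_jh|_{n-2}\le|f|_n$, while $\|GY_{ij}\|_2\le K\varepsilon\|G\|_2$ by (4.4) and Lemma 4.1.

Start from $G=1$ and $f\in\mathcal C_M$. Apply (4.6) $m$ times, splitting the polynomial factor into its components before each application. After $j<m$ steps, the polynomials lie in $\mathcal P_{6j}$ and the test functions in $\mathcal C_{M-2j}$. The next step is allowed because $\mu\le36j^2\le M-2j-1$. We end with a bounded number of terms, whose polynomial factors have norm at most $K\varepsilon^m$. By (4.5), (4.4) and the Cauchy--Schwarz inequality, $|Ef(\wh F)|\le K\varepsilon^m|f|_M$ for all $f\in\mathcal C_M$.

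For $f$ as in the statement, apply this to $f-\sum_{|\beta|<M}E[\partial^\beta f(Z)]H_\beta/\beta!$, which lies in $\mathcal C_M$. The lemma follows because $E\partial^\beta f(Z)=\int fH_\beta\phi$. \qedbox

\stm{Lemma 4.3} \emph{There is a signed measure $\nu$ with $\|\Law(\wh F)-\nu\|_{TV}\le K\varepsilon^m$ such that $|\int\partial^\beta f\,d\nu|\le K\|f\|_\infty$ for all $|\beta|\le M$ and all smooth $f$ with compact support.}

\stm{Proof} Let $J:=\det\Sigma/\prod_i\lambda_i$, and let $(b_{ij})$ be the adjugate matrix of $\Sigma$ divided by $\prod_i\lambda_i$. Then
\[
J\,\partial_if(\wh F)=\sum_jb_{ij}\langle\nabla\wh F_j,\nabla[f(\wh F)]\rangle .
\]
For a polynomial $G$ and $s\ge2$, integration by parts gives $E[J^sG\,\partial_if(\wh F)]=E[J^{s-2}G'f(\wh F)]$, where
\[
G':=\sum_j\Big\{J\big(\lambda_j\wh F_jGb_{ij}-\langle\nabla\wh F_j,\nabla(Gb_{ij})\rangle\big)-(s-1)Gb_{ij}\langle\nabla\wh F_j,\nabla J\rangle\Big\}.
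\]
By (4.4), $G'$ is a polynomial of bounded degree and norm whenever $G$ is.

Put $\omega:=1-(1-J^{2M})^m$ and $\nu(B):=E[\omega\,1_B(\wh F)]$. We can write $\omega=J^{2M}G$ with $G$ of bounded degree and norm, so $|\beta|$ integrations by parts prove the second claim. By Lemma 4.1 and (4.4), $\|J-1\|_p\le K\varepsilon$ for each fixed $p$. Hence $E|1-\omega|\le K\varepsilon^m$, which proves the first. \qedbox

We can now prove (4.1). Fix a smooth, compactly supported $\chi$ with integral one whose moments of orders $1,\dots,M-1$ vanish. Let $f$ be smooth and compactly supported with $\|f\|_\infty\le1$, and set $f_\eta(x):=\int f(x+\eta y)\chi(y)\,dy$. Then $\|f_\eta\|_\infty\le K$ and $|f_\eta|_M\le K\eta^{-M}$. Taylor's formula gives
\[
f_\eta(x)-f(x)=\eta^M\sum_{|\beta|=M}\frac M{\beta!}\int\!\!\int_0^1(1-t)^{M-1}y^\beta\,\partial^\beta f(x+t\eta y)\chi(y)\,dt\,dy .
\]
Lemma 4.3, applied to translates of $f$, yields $|\int(f_\eta-f)\,d\nu|\le K\eta^M$. The same bound holds with $q$ in place of $\nu$, because the coefficients of $q$ are bounded by (4.4). Applying Lemma 4.2 to $f_\eta$, we obtain
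\[
\Big|Ef(\wh F)-\int fq\Big|\le K\big(\varepsilon^m+\eta^M+\varepsilon^m\eta^{-M}\big).
\]
The choice $\eta^M=\varepsilon^{m/2}=L^{-r}$ proves the first half of (4.1).

For $F$, replace the spheres by the Gaussian spaces $V_l$, the operator $\mathcal L$ by the Ornstein--Uhlenbeck operator in all variables, and harmonic components by Wiener chaos components. Now $\lambda_i=3$ and $\Sigma_{ij}=Q_{ij}$. Lemma 4.1 holds with $\varepsilon=\ell^{-1/2}$, by the same count with the ordinary diagram formula and Lemma 2.1 a). The rest of the argument is unchanged.

Finally, by linearity (3.1) gives, for each fixed polynomial $P$,
\[
EP(\wh F)=EP(Z)+\sum_{|\alpha|=4}\frac{w_\alpha}{\alpha!}E\partial^\alpha P(Z)+O\Big(\frac1{\ell L}\Big).
\]
Thus, up to $O(1/(\ell L))$, $EH_\beta(\wh F)$ equals $w_\beta$ for $|\beta|=4$ and zero for all other $\beta\ne0$. Inserting this into (4.1) with $r=2$ proves (4.2), and (4.3) follows in the same way. \qedbox

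We turn to exact rates. If $\tau$ is an acute triangle, there is a Euclidean tetrahedron whose three pairs of opposite edges have lengths $l_1,l_2,l_3$. Let $v_\tau$ be its volume and $\psi_1,\psi_2,\psi_3$ the exterior dihedral angles at these edges.

\stm{Corollary 4.1}

a) \emph{With positive constants depending only on $k$, we have $d_{TV}(\wh F,Z)\le K/L$ and $c/\ell\le d_{TV}(F,Z)\le K/\ell$.}

b) \emph{Formula (1.2) holds for every admissible $\tau$.}

c) \emph{If $l_1<l_2$ and $l_3=l_1+l_2$, then $W_\tau=O(l_3^{-3})$ and, with absolute constants,}
\[
\frac c{l_1l_3}\le d_{TV}(\wh F_\tau,Z)\le\frac K{l_1l_3}.
\]
\emph{Hence neither the remainder in (1.2) nor, taking $l_1=1$, the order in (1.1) can be improved.}

d) \emph{Fix $\tau$ with $l_3<l_1+l_2$, and let $t\to\infty$ through the integers. If $l_3^2<l_1^2+l_2^2$, then}
\[
t^{3/2}d_{TV}(\wh F_{t\tau},Z)=\frac{c_*\Delta_\tau}{\sqrt{12\pi v_\tau}}\Big|\cos\Big(\frac\pi4+\sum_{i=1}^3(2tl_i+1)\psi_i\Big)\Big|+o(1).
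\]
\emph{If $l_3^2>l_1^2+l_2^2$, then $d_{TV}(\wh F_{t\tau},Z)=O(t^{-2})$, and this order is exact when $l_1<l_2$.}

\stm{Proof} The upper bounds in a) follow from (4.2) and (4.3), since $w_\alpha=O(1/L)$ and $\kappa_\alpha=O(1/\ell)$. Part b) is (4.2) with $k=1$ and $w_4=6\Delta_\tau W_\tau$.

For lower bounds, let $X$ be $F_\tau$ or $\wh F_\tau$, so that $EH_4(X)=\kappa_4(X)$. All norms on the span of $H_0\phi,\dots,H_{M-1}\phi$ are equivalent. So (4.1) with $r=3$ gives
\[
d_{TV}(F_\tau,Z)\ge c\,\kappa_4(F_\tau)-Kl_1^{-3},\qquad d_{TV}(\wh F_\tau,Z)\ge c\,|\kappa_4(\wh F_\tau)|-Kl_3^{-3}. \tag{4.7}
\]
Moreover $d_{TV}(X,Z)\ge c\,\kappa_4(X)^2$, by the Cauchy--Schwarz inequality and the boundedness of $EX^8$. We use (4.7) when $l_1$, respectively $l_3$, is large, and this last bound otherwise. Applied to a component with $l_{i1}=\ell$, these inequalities and (2.3) complete a).

For distinct multipoles, (2.1) and (2.3) give the exact formula
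\[
\kappa_4(\wh F_\tau)=\frac{6W_\tau-12\sum_{i<j}(N_{l_i}N_{l_j})^{-1}-24(N_{l_1}N_{l_2}N_{l_3})^{-1}}{\prod_{i=1}^3(1+2/N_{l_i})}. \tag{4.8}
\]
If $l_3=l_1+l_2$, Racah's sum for the $6j$ symbol has a single term (VMK, Chapter 9), and
\[
W_\tau=\frac{(2l_1)!\,(2l_2)!}{(2l_3+1)!}\le\frac1{N_{l_3}}\binom{2l_3}2^{-1}\le\frac1{N_{l_1}N_{l_3}}.
\]
Thus $W_\tau=O(l_3^{-3})$, and the numerator in (4.8) is at most $-18/(N_{l_1}N_{l_3})$. Part c) follows from b) and the lower bounds above.

For d) we use the Ponzano--Regge formula, as proved by Roberts (1999, Theorem 1). Suppose the six entries $j_e$ of a $6j$ symbol are multiplied by $t$. If they are the edge lengths of a Euclidean tetrahedron with volume $v>0$ and exterior dihedral angles $\psi_e$, the modulus of the symbol is
\[
(12\pi vt^3)^{-1/2}\Big\{\Big|\cos\Big(\frac\pi4+\sum_e(tj_e+\tfrac12)\psi_e\Big)\Big|+o(1)\Big\}.
\]
If the Cayley--Menger expression for $v^2$ is negative, the symbol decays exponentially. For $W_\tau$ this expression is
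\[
\tfrac1{72}(l_1^2+l_2^2-l_3^2)(l_1^2-l_2^2+l_3^2)(l_2^2+l_3^2-l_1^2),
\]
which is positive for acute and negative for obtuse triangles. Part d) now follows from b), (4.7) and (4.8). \qedbox

\stm{Remark 4.2} Remark 3.4 of M08 asserts that the rate of convergence is the same for a known and for an estimated spectrum. For distinct multipoles $\wh\Delta_\tau=\Delta_\tau=1$, so $\wh F_\tau$ is exactly the statistic considered there, and Corollary 4.1 disproves the assertion. With a repeated multipole, dividing by $\Delta_\tau^{1/2}$ rather than $\wh\Delta_\tau^{1/2}$ adds an error of order $1/l_3$. This does not affect Theorem 3.3 or (1.1), but the exact variance is needed in (1.2).

\medskip
Our last result concerns tail probabilities for a known spectrum.

\stm{Theorem 4.2} \emph{There are absolute constants $c,K>0$ such that, for $S$ and $\rho$ as in Theorem 3.2,}
\[
\Big|\frac{\Pr\{S\ge x\}}{\Pr\{Z\ge x\}}-1\Big|\le K(1+x)\rho^{1/4},\qquad0\le x\le c\rho^{-1/4}. \tag{4.9}
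\]
\emph{In particular, as $l_1\to\infty$, the ratio $\Pr\{F_\tau\ge x\}/\Pr\{Z\ge x\}$ tends to one for $0\le x=o(l_1^{1/4})$. This zone is optimal: if $l_1<l_2<l_3$ and $x=tN_{l_1}^{1/4}$ with $t>0$ fixed, the lower limit of the ratio exceeds one.}

\stm{Proof} We use the lemma of Rudzkis, Saulis and Statulevi\v cius, in the form of Theorem 2.3 of D\"oring, Jansen and Schubert (2022) with $\gamma=1/2$. Let $X$ be standardized, with $|\kappa_n(X)|\le(n!)^{3/2}R^{-(n-2)}$ for all $n\ge3$ and with $R$ larger than an absolute constant. Then, for $0\le x\le c\sqrt R$ and with absolute implied constants,
\[
\frac{\Pr\{X\ge x\}}{\Pr\{Z\ge x\}}=\exp\Big\{\frac{\kappa_3(X)}6x^3+O\Big(\frac{x^4}{R^2}\Big)\Big\}\Big(1+O\Big(\frac{1+x}{\sqrt R}\Big)\Big).
\]
Theorem 3.2 gives $\kappa_3(S)=0$ and allows $R=(7\rho)^{-1/2}$. This proves (4.9) for small $\rho$. For $\rho$ bounded away from zero, $x$ is bounded and (4.9) is trivial.

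Now let $l_1<l_2<l_3$. Given $u_{l_1}$ and $u_{l_2}$, the variable $F_\tau$ is centred Gaussian with variance $\sigma^2=|A_\tau(u_{l_1},u_{l_2},\cdot)|^2$. The polynomial $\xi:=N_{l_1}^{1/2}(\sigma^2-1)$ has mean zero, and by (2.3) its variance $N_{l_1}\kappa_4(F_\tau)/3$ lies in $[2,8]$. By hypercontractivity its fourth moment is bounded. Hence every subsequence has a further subsequence along which $\xi$ converges in law to a centred, nondegenerate $\xi_\infty$.

For $x=tN_{l_1}^{1/4}$, Mills' ratio shows that the conditional tail probability divided by $\Pr\{Z\ge x\}$ is $\exp(t^2\xi/2+o(1))$, uniformly for bounded $\xi$. By Fatou's lemma, the lower limit of the ratio along this subsequence is at least $E\exp(t^2\xi_\infty/2)$. This exceeds one by Jensen's inequality. \qedbox

\sect{REFERENCES}

\textbf{Abdesselam, A. (2012)} ``On the Volume Conjecture for Classical Spin Networks'', \emph{Journal of Knot Theory and its Ramifications}, Vol.\ 21; arXiv:0904.1734

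\textbf{Cruz, E., J.I. Cirac and D.S. Wild (2026)} ``Probing Equilibrium Properties with Gaussian States beyond Mean-Field'', arXiv:2611.19313

\textbf{D\"oring, H., S. Jansen and K. Schubert (2022)} ``The Method of Cumulants for the Normal Approximation'', \emph{Probability Surveys}, Vol.\ 19, pp.\ 185--270

\textbf{Fan, Z., R. Ma, E. Paquette and Z. Wang (2026)} ``Anisotropic Local Law for Non-separable Sample Covariance Matrices'', arXiv:2602.17960

\textbf{Janson, S. (1997)} \emph{Gaussian Hilbert Spaces}, Cambridge University Press

\textbf{Komatsu, E. and D.N. Spergel (2001)} ``Acoustic Signatures in the Primary Microwave Background Bispectrum'', \emph{Physical Review D}, Vol.\ 63, 063002

\textbf{Komatsu, E. et al.\ (2002)} ``Measurement of the Cosmic Microwave Background Bispectrum on the COBE DMR Sky Maps'', \emph{Astrophysical Journal}, Vol.\ 566, pp.\ 19--29

\textbf{Lempel, A., S. Even and I. Cederbaum (1967)} ``An Algorithm for Planarity Testing of Graphs'', in \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach, pp.\ 215--232

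\textbf{Mansanarez, P. (2026)} ``Edgeworth Expansion on Sums of Wiener Chaos'', arXiv:2611.19528

\textbf{Mansanarez, P., G. Poly and Y. Swan (2025)} ``Edgeworth Expansion on Wiener Chaos'', arXiv:2510.14002

\textbf{Marinucci, D. (2006)} ``High-Resolution Asymptotics for the Angular Bispectrum of Spherical Random Fields'', \emph{Annals of Statistics}, Vol.\ 34, pp.\ 1--41

\textbf{Marinucci, D. (2008)} ``A Central Limit Theorem and Higher Order Results for the Angular Bispectrum'', \emph{Probability Theory and Related Fields}, Vol.\ 141, pp.\ 389--409; statements are numbered as in arXiv:math/0509430

\textbf{Marinucci, D. and G. Peccati (2011)} \emph{Random Fields on the Sphere}, Cambridge University Press

\textbf{Mingo, J.A. and R. Speicher (2012)} ``Sharp Bounds for Sums Associated to Graphs of Matrices'', \emph{Journal of Functional Analysis}, Vol.\ 262, pp.\ 2272--2288

\textbf{Nourdin, I. and G. Peccati (2015)} ``The Optimal Fourth Moment Theorem'', \emph{Proceedings of the American Mathematical Society}, Vol.\ 143, pp.\ 3123--3133

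\textbf{Roberts, J. (1999)} ``Classical $6j$-Symbols and the Tetrahedron'', \emph{Geometry and Topology}, Vol.\ 3, pp.\ 21--66

\textbf{Schulte, M. and C. Th\"ale (2016)} ``Cumulants on Wiener Chaos: Moderate Deviations and the Fourth Moment Theorem'', \emph{Journal of Functional Analysis}, Vol.\ 270, pp.\ 2223--2248

\textbf{Varshalovich, D.A., A.N. Moskalev and V.K. Khersonskii (1988)} \emph{Quantum Theory of Angular Momentum}, World Scientific

\end{document}
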